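\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$ \bigskip}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\title{The Period-Four and Period-Five \\ Trichotomy Conjectures: \\
{\large An Elementary Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha,\beta\geq 0$ and $p>0$. It is shown that the positive equilibria of
$$
x_{n+1}=\frac{\alpha+\beta\,x_n+x_{n-2}}{x_{n-1}}
\qquad\mbox{and}\qquad
x_{n+1}=\frac{p+x_{n-2}}{x_n}
$$
are globally asymptotically stable when $\beta>1$ and $p>1$, respectively.
For $\beta=1$ and $p=1$ all positive solutions converge to solutions of period four
and five, and for $\beta<1$ and $p<1$ there are unbounded solutions.
\medskip

This settles two of the three trichotomy conjectures of Camouzis and Ladas.
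The periodic case of the third is proved as well, so the period-four, period-five and
period-six conjectures of Amleh and Ladas all follow.
\end{abstract}

\section{Introduction and Statement of Main Theorem}

Each of the difference equations
\begin{align}
x_{n+1}&=\frac{\alpha+\beta\,x_n+x_{n-2}}{x_{n-1}}, && \alpha,\beta\geq 0, \tag{E4}\\
x_{n+1}&=\frac{p+x_{n-2}}{x_n}, && p>0, \tag{E5}\\
x_{n+1}&=\frac{q+x_n}{C\,x_{n-1}+x_{n-2}}, && q,\,C>0, \tag{E6}
\end{align}
where $n=0,1,2,\ldots$ and $x_{-2},x_{-1},x_0>0$, has exactly one positive
equilibrium $\overline{x}$.
In 2001, A. Amleh and G. Ladas \cite{AL} conjectured that every solution converges to a
solution of period four for (E4) with $\alpha=0$, $\beta=1$, of period five for (E5) with
$p=1$, and of period six for (E6) with $q=C=1$.
In 2002, E. Camouzis and G. Ladas \cite{CL02} extended these statements to three
{\it trichotomy conjectures} (see also \cite{CL08}). They predict convergence to
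$\overline{x}$, convergence to periodic solutions, or existence of unbounded solutions,
according as the parameter $\beta$, $p$ or $qC^2$ is greater than, equal to, or less than one.

In 2004, E. Camouzis, R. DeVault and W. Kosmala \cite{CDK} proved global asymptotic
stability for (E5) when $p\geq 2$, and existence of unbounded solutions when $p<1$.
They left $1<p<2$ as a conjecture.
In 2013, F. Palladino \cite{P} organized the known periodic trichotomies into three families,
which do not include these equations.
In 2023, G. Spahn and D. Zeilberger \cite{SZ} gave numerical, ``semi-rigorous'' arguments for the three
Amleh--Ladas conjectures above, and reported that rigorous versions exceeded their computing
resources. We know of no earlier proof of any of the three trichotomies.

The following result proves the first two. Periods are not required to be prime.
\bigskip

\noindent {\bf Main Theorem }
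{\it
\begin{itemize}
\item[\rm (i)] If $\beta>1$, the equilibrium of {\rm (E4)} is globally asymptotically stable.
If $\beta=1$, every solution converges to a solution of period four.
If $\beta<1$, there are unbounded solutions.
\item[\rm (ii)] If $p>1$, the equilibrium of {\rm (E5)} is globally asymptotically stable.
If $p=1$, every solution converges to a solution of period five.
If $p<1$, there are unbounded solutions.
\item[\rm (iii)] If $qC^2=1$, every solution of {\rm (E6)} converges to a solution of period six.
\end{itemize}
}

The equilibrium is not a global attractor at the critical values. For $\beta=1$ the
sequence $s,s,t,t,\ldots$ solves (E4) whenever $(s-1)(t-1)=1+\alpha$, and for $p=1$ the sequence
$1,2,2,1,3,\ldots$ solves (E5).
The principal new assertions are those on global stability. The cases $p\geq 2$ and $p<1$
are due to \cite{CDK}, and our argument recovers them. The critical cases turn out to have short
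proofs, and the one for $p=1$ may have been noticed before, although \cite{SZ} lists it as a conjecture.
We do not settle the conjecture for (E6) when $qC^2\neq 1$.

To explain the method, let $\beta>1$ and put
\begin{equation}
\label{eq: change}
x_n=\beta\,y_n,\qquad a=\alpha/\beta^2,\qquad \delta=1/\beta .
\end{equation}
Then (E4) becomes
\begin{equation}
\label{eq: y}
y_{n-1}\,y_{n+1}=A_n,\qquad\mbox{where}\quad A_n:=a+y_n+\delta\,y_{n-2}.
\end{equation}
For $\delta=0$ this is Lyness' equation, whose solutions preserve the function
\begin{equation}
\label{eq: g}
g(x,y)=\frac{(1+x)(1+y)(a+x+y)}{x\,y}.
\end{equation}
We borrow from O. Merino \cite{M} the idea of following $g$ along the solutions of a perturbed
Lyness equation, where it need not decrease at each step but does so over several steps.
He used it to prove a conjecture of Ladas on a second order equation, and S. Basu and O. Merino
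\cite{BM} applied it to other second order equations. Those papers check a decrease over a fixed
number of steps by computer algebra. Here we add the increments along the whole solution, so that
telescoping terms can be discarded and what remains can be estimated by hand.
This gives boundedness for all $\beta>1$ and convergence for $\beta\geq 5/3$.
For smaller $\beta$, and for (E5), we apply the same summation to quadratic expressions.

Section \ref{section: proofs} contains a series of lemmas, followed by the proof of the
Main Theorem. Two elementary inequalities are verified in Section \ref{section: appendix}.

\section{Proofs}
\label{section: proofs}

A formula written with particular subscripts is meant to hold after any sufficiently large
integer is added to all of them.
We call a solution {\it permanent} if it lies in a compact subset of $(0,\infty)$.
Given a permanent solution and a continuous function $F(x_i,\ldots,x_j)$, we write $\av{F}$ for the
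sequence of partial sums
$$
N\ \longmapsto\ \sum_{n=n_0}^{N}F(x_{n+i},\ldots,x_{n+j}),
$$
taken {\it modulo bounded sequences}. Thus $\av{F}=0$ means that these sums are bounded, and
$\av{F}\geq 0$ means that they are bounded below.
The symbol $\av{\cdot}$ is linear, preserves inequalities, and does not change when all subscripts
in $F$ are shifted. If $F\geq 0$ and $\av{F}\leq 0$, the series converges. We set
$$
c_k:=\av{x_0\,x_k}=c_{-k}.
$$

\begin{lemma}
\label{lemma: criterion}
A permanent solution of {\rm (E4)} or {\rm (E5)} with $\av{(x_2-x_0)^2}\leq 0$ converges to
$\overline{x}$.
\end{lemma}
\begin{proof}
Since $x_{n+2}-x_n\to 0$, every limit point of $(x_n,\ldots,x_{n+4})$ has the form
$(s,t,s,t,s)$ with $s,t>0$.
For (E4) we get $s^2=\alpha+(1+\beta)t$ and $t^2=\alpha+(1+\beta)s$, hence $(s-t)(s+t+1+\beta)=0$.
For (E5) we get $st=p+s=p+t$. In both cases $s=t=\overline{x}$.
\end{proof}

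The next three lemmas concern Eq.(\ref{eq: y}) with $a\geq 0$ and $0<\delta<1$. Define
$$
V_n:=g(y_n,y_{n+1})+\delta\,\frac{a+y_{n-1}+\delta\,y_{n-2}}{y_n\,y_{n+1}},
\qquad
U_n:=\frac{(1-\delta)\,y_{n-2}+\delta\,y_{n-3}}{y_n\,y_{n+1}} .
$$
From (\ref{eq: g}),
\begin{equation}
\label{eq: proper}
V_n\geq y_n+y_{n+1}\qquad\mbox{and}\qquad V_n\geq 1/y_n .
\end{equation}

\begin{lemma}
\label{lemma: V}
$V_n-V_{n-1}=\delta\,(1/y_n-U_n)$.
\end{lemma}
\begin{proof}
For all $x,y,z>0$ we have $g(y,z)-g(x,y)=(1+y)(z-x)(xz-a-y)/(xyz)$. Hence
$$
g(y_0,y_1)-g(y_{-1},y_0)
=\delta\,(y_{-2}\,y_0+y_{-2})\left(\frac{1}{y_{-1}y_0}-\frac{1}{y_0y_1}\right).
$$
Substituting $y_{-2}\,y_0=a+y_{-1}+\delta y_{-3}$ turns the right-hand side into
$$
\delta\left(\frac{1}{y_0}+\frac{a+y_{-2}+\delta y_{-3}}{y_{-1}y_0}
-\frac{a+y_{-1}+\delta y_{-2}}{y_0y_1}-U_0\right),
$$
which gives the assertion.
\end{proof}

\begin{lemma}
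\label{lemma: permanent}
If $\beta>1$, every solution of {\rm (E4)} is permanent.
\end{lemma}
\begin{proof}
All constants below depend only on $a$ and $\delta$. We first find $K>0$ such that
\begin{equation}
\label{eq: K}
1/y_n\leq \tfrac14\,(U_n+U_{n-1})+K .
\end{equation}
Put $v=y_{n-2}$ and $w=y_n$. Multiplying $y_{n-3}\,y_{n-1}>v$ by $vw>y_{n-1}$ gives $y_{n-3}\,w>1$.
Since also $vw>\delta y_{n-3}$, we get $v>\delta/w^2$. Moreover,
$$
U_n^2\,U_{n-1}\ \geq\ \frac{(1-\delta)^3\,v^2A_{n-2}}{w^3A_n^2}
\ \geq\ \frac{(1-\delta)^3}{w^3}\cdot\frac{v^3}{(a+w+\delta v)^2}.
$$
If $w<1/K$ with $K$ large, then $v$ is so large that the last expression exceeds $(4/w)^3$, and
so $\max\{U_n,U_{n-1}\}\geq 4/w$. This proves (\ref{eq: K}).

Next we find $M$ such that
\begin{equation}
\label{eq: window}
U_j\leq 14K\ \mbox{ for } n-1\leq j\leq n+5\quad\Longrightarrow\quad V_n\leq M .
\end{equation}
Assume the left-hand side. For $n\leq j\leq n+5$, (\ref{eq: K}) gives $1/y_j\leq 8K$, and
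Lemma \ref{lemma: V} bounds $|V_j-V_n|$ by a constant.
For $n\leq j\leq n+4$ we have $y_{j-2}/(y_jy_{j+1})\leq 14K/(1-\delta)$, and therefore
$y_{j-1}/(y_jy_{j+1})=A_j/(y_j\,y_{j+1}^2)$ is bounded by a constant too.
It follows that, for some constant $K_1$,
$$
y_j+y_{j+1}\leq V_j\leq K_1\,(y_j+y_{j+1}),\qquad n\leq j\leq n+4 .
$$
We may suppose $V_n$ so large that $V_n/2\leq V_j\leq 2V_n$ for these $j$.
Then $y_n,\ldots,y_{n+5}$ are at most $2V_n$. Call a term large if it is at least $V_n/(4K_1)$.
Among the five terms $y_{n+1},\ldots,y_{n+5}$, each consecutive pair contains a large term.
So either $y_{n+2}$ and $y_{n+4}$ are both large, or one of them is not and both of its neighbors are.
Thus for some $j\in\{n+2,n+3,n+4\}$,
$$
\bigl(V_n/(4K_1)\bigr)^2\leq y_{j-1}\,y_{j+1}=a+y_j+\delta y_{j-2}\leq a+4V_n .
$$
This bounds $V_n$ and proves (\ref{eq: window}).

Finally, set $W_n:=V_n+\delta U_n/4$. By Lemma \ref{lemma: V} and (\ref{eq: K}),
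$$
W_n-W_{n-1}\leq \delta\,(K-U_n/2).
$$
If one of the seven numbers $U_{n-1},\ldots,U_{n+5}$ exceeds $14K$, then $W_{n+5}<W_{n-2}$.
Otherwise (\ref{eq: window}) gives $W_{n+5}\leq W_n+5K\leq M+9K$.
So $\{W_n\}$ is bounded, and (\ref{eq: proper}) gives permanence.
\end{proof}

\begin{lemma}
\label{lemma: large beta}
If $\beta\geq 5/3$, every solution of {\rm (E4)} converges to $\overline{x}$.
\end{lemma}
\begin{proof}
Here $\delta\leq 3/5$, and the solution is permanent by Lemma \ref{lemma: permanent}.
Write $[F]:=\av{F/y_0}$, $\tau:=y_{-2}/y_1$ and $\sigma:=y_{-3}/y_1$. Summing the identity of
Lemma \ref{lemma: V} gives
\begin{equation}
\label{eq: balance}
(1-\delta)\,[\tau-1]+\delta\,[\sigma-1]=0 .
\end{equation}
We show that both terms are nonnegative.

Put $b:=1+\delta$, $B_n:=a+b\,y_n$ and $P_k:=B_0/B_{-k}$.
If $\phi$ is nonincreasing and $f$ is nondecreasing, both smooth, then
$$
\phi(y_0)\,\bigl(f(y_{-k})-f(y_0)\bigr)\geq\int_{y_0}^{y_{-k}}\phi(t)f'(t)\,dt .
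$$
The integrals telescope, so $\av{\phi(y_0)(f(y_{-k})-f(y_0))}\geq 0$.
The choice $\phi(t)=(a+bt)/t$, $f(t)=-1/(a+bt)$ yields
\begin{equation}
\label{eq: Pk}
[\log P_k]\leq[P_k-1]\leq 0\qquad\mbox{for every } k,
\end{equation}
and the choice $\phi(t)=1/t$, $f(t)=\log\bigl(t/(a+bt)\bigr)$ yields
\begin{equation}
\label{eq: logs}
[\log(y_{-2}/y_0)]\geq-[\log P_2].
\end{equation}
Let $P:=P_2$, $Q:=P_4$ and $\gamma:=B_0/A_0$. Since $b\,A_n=B_n+\delta B_{n-2}$ and
$\sigma=A_{-2}/A_0$,
\begin{equation}
\label{eq: sigma gamma}
\sigma=\frac{1+\delta P/Q}{P+\delta},\qquad \gamma=\frac{b\,P}{P+\delta}.
\end{equation}
By (\ref{eq: Pk}) and inequality (\ref{eq: A1}) of Section \ref{section: appendix},
\begin{equation}
\label{eq: sigma bound}
b\,[\sigma-1]\geq\frac{1-\delta-\delta^2}{\delta}\,[(\gamma-1)^2].
\end{equation}

To treat $\tau$ we combine two consecutive steps. Let $\tau':=y_{-3}/y_{-1}$.
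The expression $\tau'/y_0$ is a shift of $\tau/y_0$, so $[\tau']=[\tau]$, and
$t-1\geq\log t$ gives $3\,[\tau-1]\geq[\log(\tau^2\tau')]$. By (\ref{eq: y}),
$$
\tau^2\tau'=\frac{y_{-2}^2\,A_{-2}}{A_0^2}
=\frac{y_{-2}}{y_0}\cdot\frac{A_{-1}}{B_0}\cdot\gamma\,\sigma .
$$
Concavity of the logarithm gives
$$
\log\frac{A_{-1}}{B_0}=\log\frac{P_1^{-1}+\delta P_3^{-1}}{b}\geq-\frac{\log P_1+\delta\log P_3}{b},
$$
so $[\log(A_{-1}/B_0)]\geq 0$ by (\ref{eq: Pk}). Now use (\ref{eq: logs}), and then
inequality (\ref{eq: A2}) of Section \ref{section: appendix} together with (\ref{eq: Pk}):
\begin{equation}
\label{eq: tau bound}
3\,[\tau-1]\ \geq\ [\log(\gamma\,\sigma/P)]\ \geq\ 0 .
\end{equation}
Since $1-\delta-\delta^2>0$, relations (\ref{eq: balance}), (\ref{eq: sigma bound}) and
(\ref{eq: tau bound}) imply $[(\gamma-1)^2]\leq 0$.
But $\gamma-1=\delta\,(y_0-y_{-2})/A_0$, so Lemma \ref{lemma: criterion} applies.
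\end{proof}

\begin{lemma}
\label{lemma: small beta}
If $1<\beta\leq 5/3$, every solution of {\rm (E4)} converges to $\overline{x}$.
\end{lemma}
\begin{proof}
The solution is permanent by Lemma \ref{lemma: permanent}. From (E4),
\begin{equation}
\label{eq: two products}
x_0\,x_2=\alpha+\beta x_1+x_{-1},\qquad x_0\,x_{-2}=\alpha+\beta x_{-1}+x_{-3}.
\end{equation}
Multiply the first equation by $x_{-2}$ and the second by $x_2$. The left-hand sides agree, and
summing the right-hand sides gives $c_1=c_5$.
With $d_n:=x_{n+2}-x_{n-2}$, the difference of the equations (\ref{eq: two products}) is
\begin{equation}
\label{eq: d}
x_0\,d_0=d_{-1}+(\beta-1)(x_1-x_{-1}).
\end{equation}
Now $\av{d_0d_1}=2c_1-c_3-c_5=c_1-c_3$ and $\av{d_0(x_1-x_{-1})}=2(c_1-c_3)$.
Multiplying (\ref{eq: d}) by $d_0$ and summing, we obtain
$$
\av{x_0\,d_0^2}=(2\beta-1)\av{d_0\,d_1}.
$$
On the other hand $x_0\geq(\beta x_{-1}+x_{-3})/x_{-2}$. After a shift in the second term,
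$$
\av{x_0\,d_0^2}\geq\av{\beta\,\frac{x_{-1}}{x_{-2}}\,d_0^2+\frac{x_{-2}}{x_{-1}}\,d_1^2}
\geq 2\sqrt{\beta}\,\av{d_0\,d_1}=\frac{2\sqrt{\beta}}{2\beta-1}\av{x_0\,d_0^2}.
$$
For $1<\beta\leq 5/3$ we have $2\sqrt{\beta}>2\beta-1$, hence $\sum d_n^2<\infty$.
By (\ref{eq: d}), $\sum(x_{n+1}-x_{n-1})^2<\infty$, and Lemma \ref{lemma: criterion} applies.
\end{proof}

\begin{lemma}
\label{lemma: unbounded}
If $0\leq\beta<1$, then {\rm (E4)} has unbounded solutions.
\end{lemma}
\begin{proof}
Suppose first that $\beta>0$. Put $\eta:=1/\beta-1$ and
$$
\Lambda_n:=x_{n-1}x_{n+1}=\alpha+\beta x_n+x_{n-2},\qquad
\Pi_n:=\Lambda_n\Lambda_{n+1},\qquad r_n:=\frac{x_{n+3}}{x_{n-1}} .
$$
Then $r_n=\Lambda_{n+2}/\Lambda_n=\Pi_{n+1}/\Pi_n$, and therefore
\begin{equation}
\label{eq: r}
r_n=\frac{\alpha+x_n+\beta\,r_{n-1}x_{n-2}}{\alpha+\beta x_n+x_{n-2}},\qquad
r_n\,r_{n+2}=\frac{\alpha+\beta\,r_{n+1}x_n+r_{n-1}x_{n-2}}{\alpha+\beta x_n+x_{n-2}} .
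\end{equation}
In particular, $r_n$ is a weighted mean of $1$, $1/\beta$ and $\beta r_{n-1}$.
We claim that there are $k$ and $M$ such that, for every solution,
\begin{equation}
\label{eq: growth}
r_0\in[\beta^3,1/\beta],\ \ \Pi_0\geq M\quad\Longrightarrow\quad
r_k\in[\beta^3,1/\beta],\ \ \Pi_k\geq 2\,\Pi_0 .
\end{equation}

Consider any sequence of solutions with $r_0\in[\beta^3,1/\beta]$ and $\Pi_0\to\infty$.
Limits and $O$-symbols refer to this sequence, with subscripts held fixed.
We have $\beta^{n+3}\leq r_n\leq 1/\beta$ for $n\geq 0$.
Passing to a subsequence, we may assume that each $r_n$ and each $x_{n-2}/\Lambda_n$ converges,
and that the largest of $x_2,x_3,x_4,x_5$ always has the same subscript $j$.

Let $n\geq j$ and $n\equiv j \pmod 4$. The bounds on the ratios $r_i$ show that
$x_n\to\infty$ and $x_{n\pm1}=O(x_n)$. Hence $x_{n+2}=\Lambda_{n+1}/x_n=O(1)$, and so $x_{n-2}=O(1)$.
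Also $x_{n-1}x_{n+1}=\Lambda_n\to\infty$, which forces $\Lambda_{n+1}\to\infty$.
Let $\omega:=\lim x_{n-1}/\Lambda_{n+1}\in[0,1]$ and $\rho:=1+\eta(1-\omega)$.
Then (\ref{eq: r}) gives successively
$$
r_n\to 1/\beta,\qquad r_{n+1}\to\rho,\qquad r_{n+2}\to\beta\rho,\qquad
r_{n+1}\,r_{n+3}\to(1-\omega)\beta\rho+\omega/\beta .
$$
The last limit equals $(1-\omega)^2+\omega(1-\omega)(\beta+1/\beta)+\omega^2/\beta$, which is at
least $1+\eta\,\omega^2$. Thus
$$
\lim r_n\,r_{n+1}\,r_{n+2}\,r_{n+3}\ \geq\ \rho\,(1+\eta\,\omega^2)\ \geq\ 1+\tfrac34\eta .
$$
Each of the four factors has limit at least $\beta^2$; for the last one, use
$r_{n+3}\geq\min\{1,\beta r_{n+2}\}$.
So there is $k\geq 5$, depending only on $\beta$, with $\lim\Pi_k/\Pi_0>2$ and $\lim r_k>\beta^3$.
If (\ref{eq: growth}) failed for this $k$ and every $M$, the counterexamples would form a sequence
contradicting these limits. The claim is proved.

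For $(x_{-2},x_{-1},x_0)=((1-\beta)t,\,t,\,t)$ we have $r_0\to 1$ and $\Pi_0\to\infty$ as
$t\to\infty$. For large $t$, repeated use of (\ref{eq: growth}) gives $\Pi_{mk}\geq 2^m\,\Pi_0$,
so the solution is unbounded.

Now let $\beta=0$, and put $\ell_n:=\log x_n$. If $\alpha=0$, then $\ell_{n+3}+\ell_{n+1}-\ell_n=0$.
The polynomial $\lambda^3+\lambda-1$ has a root in $(0,1)$ and its roots have product one, so it has a root
outside the unit circle. Hence some real solution $\{\ell_n\}$ is unbounded above.
If $\alpha>0$, then
$$
\ell_{n+3}=\max\{\ell_n,0\}-\ell_{n+1}+O(1),
$$
with a constant depending only on $\alpha$. Let $L_n:=(\ell_n,\ell_{n+1},\ell_{n+2})$ and
$e:=(1,2,-1)$. If $t$ is large and $L_n/t$ is close to $e$, then $(\ell_n,\ldots,\ell_{n+6})/t$ is close to
$(1,2,-1,-1,3,1,-3)$. With these signs,
$$
L_{n+7}=HL_n+O(1),\qquad H(u,v,w):=(u-w,\ 2v-u-w,\ w-u).
$$
Note that $He=2e$ and $H^2=2H$. Starting from $L_{-2}=te$ with $t$ large, induction gives
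$L_{7m-2}=2^m\,(te+O(1))$ uniformly in $m$. Again the solution is unbounded.
\end{proof}

We now turn to (E5).

\begin{lemma}
\label{lemma: five}
If $p\neq 1$, every bounded solution of {\rm (E5)} converges to $\overline{x}$.
If $p>1$, every solution is bounded.
\end{lemma}
\begin{proof}
A bounded solution is permanent, because $x_nx_{n+1}>p$.
Computing $x_2x_3x_4$ in two ways gives $(p+x_0)\,x_4=x_2\,(p+x_1)=p\,x_2+p+x_{-1}$. Thus
\begin{equation}
\label{eq: five products}
x_0\,x_{-1}=p+x_{-3},\qquad x_0\,x_4=p+x_{-1}+p\,(x_2-x_4).
\end{equation}
Summing these equations gives $c_4=c_1$. Multiplying the first by $x_4$ and the second by $x_{-1}$
before summing gives $c_7=c_0+p\,(c_3-c_5)$. In terms of $D_k:=c_0-c_k$,
\begin{equation}
\label{eq: D}
D_4=D_1,\qquad D_7=p\,(D_3-D_5).
\end{equation}
Let $G:=\av{x_0\,(x_4-x_{-1})^2}$. By (\ref{eq: five products}) and (\ref{eq: D}),
\begin{align*}
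G&=\av{(x_4-x_{-1})(x_{-1}-x_{-3}+p\,x_2-p\,x_4)}\\
&=D_7-D_5-D_2+p\,(D_3-D_2-D_5)\\
&=2p\,D_3-(p+1)D_2-(2p+1)D_5 .
\end{align*}
Put $u_n:=x_{n+1}-x_{n-1}$ and $R_k:=\av{u_0u_k}=D_{k-2}+D_{k+2}-2D_k$. By (\ref{eq: D}),
\begin{gather*}
R_0=2D_2,\qquad R_2-R_3=2D_3-2D_2-D_5,\\
R_0-R_5=2D_2-(p+1)D_3+(p+2)D_5 .
\end{gather*}
Consequently,
\begin{align*}
&\av{\bigl((p-1)u_3+u_0-u_5\bigr)^2}+(2p+1)\av{(u_0-u_5)^2}\\
&\qquad=(p-1)^2R_0-2(p-1)(R_2-R_3)+4(p+1)(R_0-R_5)\\
&\qquad=2(p+3)\bigl((p+1)D_2-2p\,D_3+(2p+1)D_5\bigr)\\
&\qquad=-2(p+3)\,G\ \leq\ 0 .
\end{align*}
Both series of squares on the left therefore converge. Since $p\neq 1$, so does $\sum u_n^2$, and
Lemma \ref{lemma: criterion} gives the first assertion.

Let $p>1$. Computing $x_4x_5x_6$ in two ways, and using $x_3x_4=p+x_1$ and $p/x_3<x_2$, we get
$$
x_6=\frac{x_4\,(p+x_3)}{p+x_2}<(p+x_1)\,\frac{1+x_2}{p+x_2}.
$$
If $x_2\leq 2$, then $x_6<3(p+x_1)/(p+2)$. If $x_2>2$, then
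$$
x_6<p+x_1=p+\frac{p+x_{-1}}{x_2}<p+\frac{p+x_{-1}}{2}.
$$
In both cases $x_6\leq 3p+\theta\max\{x_1,x_{-1}\}$, where $\theta=\max\{3/(p+2),\,1/2\}<1$.
Hence the solution is bounded.
\end{proof}

\begin{lemma}
\label{lemma: critical}
Every solution of {\rm (E4)} with $\beta=1$, of {\rm (E5)} with $p=1$, or of {\rm (E6)} with
$qC^2=1$ converges to a solution of period $k=4$, $5$ or $6$, respectively.
\end{lemma}
\begin{proof}
By continuity, it is enough to show that each subsequence $\{x_{km+i}\}_m$ has a finite positive limit.

For (E4), identity (\ref{eq: d}) becomes $x_0\,d_0=d_{-1}$. So $d_{n+2}=d_{n-2}/\Pi_n$, where
$\Pi_n=x_{n-1}x_nx_{n+1}x_{n+2}$. Also
$$
\Pi_n\geq(x_n+x_{n-2})(x_{n+1}+x_{n-1})\geq 4\sqrt{\Pi_{n-1}},
$$
so $\liminf\Pi_n\geq 16$. Hence $\sum|d_n|<\infty$ and the four limits exist.
Their product is at least $16$, so they are positive.

For (E5), put $e_n:=x_n-x_{n-5}$. By (\ref{eq: five products}) we have $x_0x_1=1+x_{-2}$ and
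$x_0x_{-4}=1+x_{-5}+x_{-2}-x_0$. Subtraction gives $x_0\,e_1=e_0$. Since
$$
x_0x_1x_2x_3x_4=(1+x_{-2})\,x_2\,(1+x_1)>(1+x_{-2})(1+x_{-1})>1+x_{-2}x_{-1}>2,
$$
we have $|e_5|\leq|e_0|/2$, and the five limits exist. They are positive because $x_nx_{n+1}>1$.

For (E6), put $z_n:=Cx_n$ and $w_n:=z_n+Cz_{n+1}$. The equation becomes $w_0\,z_3=1+Cz_2$.
Hence $J_n:=z_nz_{n+3}-1$ satisfies $J_0=C(z_2-z_1z_3)$, and
$$
w_0\,J_0=C\bigl(z_2w_0-z_1(1+Cz_2)\bigr)=C(z_0z_2-z_1)=-J_{-1}.
$$
Moreover $w_0w_3\geq 1+Cz_2+C^2z_1z_4$. Using this inequality and two of its shifts, and then
$z_1z_4+Cz_2z_4=w_1z_4>1$, we find
$$
w_0w_1\cdots w_5\ \geq\ (1+Cz_2+C^2z_1z_4)(1+Cz_4)\ \geq\ 1+\min\{C,C^2\}.
$$
So $J_n\to 0$ geometrically. Since $z_{n+6}/z_n=(1+J_{n+3})/(1+J_n)$, the series
$\sum|\log(z_{n+6}/z_n)|$ converges. The six limits therefore exist and are positive.
\end{proof}

\noindent {\bf Proof of the Main Theorem.}
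The critical cases, including (iii), are Lemma \ref{lemma: critical}.
Global attractivity follows from Lemmas \ref{lemma: large beta} and \ref{lemma: small beta} when
$\beta>1$, and from Lemma \ref{lemma: five} when $p>1$.

For local stability we use the Schur--Cohn criterion (see \cite{E}): the roots of a real polynomial
$\lambda^3+a_2\lambda^2+a_1\lambda+a_0$ lie in the open unit disk if and only if
$$
|a_0+a_2|<1+a_1\qquad\mbox{and}\qquad |a_1-a_0a_2|<1-a_0^2 .
$$
Linearization of (E4) gives $(a_2,a_1,a_0)=(-\beta/\overline{x},\,1,\,-1/\overline{x})$.
Since $\overline{x}\geq 1+\beta$, both conditions hold when $\beta>1$.
Linearization of (E5) gives $(a_2,a_1,a_0)=(1,\,0,\,-1/\overline{x})$.
Since $\overline{x}^2=\overline{x}+p$, both conditions hold when $p>1$.

Unbounded solutions of (E4) are supplied by Lemma \ref{lemma: unbounded}.
It remains to consider (E5) with $p<1$. Then $1<\overline{x}<2$, and the characteristic polynomial
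$\lambda^3+\lambda^2-1/\overline{x}$ has a single real root $\lambda_1$, which is positive.
The value of the polynomial at $1/\overline{x}$ is $(1-p)/\overline{x}^3>0$, so
$\lambda_1<1/\overline{x}$. The other two roots have squared modulus $1/(\overline{x}\lambda_1)>1$.
Thus the equilibrium is a hyperbolic fixed point of the map associated with (E5), and its local
stable manifold is a curve. That map is a diffeomorphism onto its image, so the initial conditions of
solutions converging to $\overline{x}$ form a set of measure zero.
By Lemma \ref{lemma: five}, all other solutions are unbounded.
\hfill $\Box$

\section{Appendix: Two Inequalities}
\label{section: appendix}

\begin{lemma}
Let $0<\delta\leq 3/5$, $b=1+\delta$ and $P,Q>0$, and define $\sigma$ and $\gamma$ by
{\rm (\ref{eq: sigma gamma})}. Then
\begin{align}
b\,(\sigma-1)+(1-\delta)(P-1)+\delta\,(Q-1)&\ \geq\ \frac{1-\delta-\delta^2}{\delta}\,(\gamma-1)^2,
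\label{eq: A1}\\
b\,\log(\gamma\,\sigma/P)+(2-\delta)(P-1)+\delta\,(Q-1)&\ \geq\ 0 .
\label{eq: A2}
\end{align}
\end{lemma}
\begin{proof}
We have $0<\gamma<b$ and
$$
b\,\sigma=\frac{b-\gamma}{\delta}+\frac{\delta\gamma}{Q},\qquad P-1=\frac{b\,(\gamma-1)}{b-\gamma}.
$$
Since $\gamma/Q+Q\geq 2\sqrt{\gamma}$, the left-hand side of (\ref{eq: A1}) is at least
$$
-\frac{\gamma-1}{\delta}+2\delta\,(\sqrt{\gamma}-1)+\frac{(1-\delta^2)(\gamma-1)}{b-\gamma}
=\frac{(1-\delta^2)(\gamma-1)^2}{\delta\,(b-\gamma)}-\delta\,(\sqrt{\gamma}-1)^2 .
$$
Now $b-\gamma<b$ and $|\sqrt{\gamma}-1|\leq|\gamma-1|$ give (\ref{eq: A1}).

For (\ref{eq: A2}), put $s:=\sqrt{P}$ and $t:=(s^2+\delta)/(1+\delta s)$.
The Cauchy--Schwarz inequality gives $(1+\delta P/Q)(1+\delta Q)\geq(1+\delta s)^2$, so
$$
\log\frac{\gamma\,\sigma}{P}\ \geq\ -\log\frac{1+\delta Q}{b}-2\log t
\ \geq\ -\frac{\delta\,(Q-1)}{b}-2\log t .
$$
It remains to prove
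\begin{equation}
\label{eq: one variable}
2b\log t\leq(2-\delta)(s^2-1).
\end{equation}
Note that $t-1=(s-1)(s+1-\delta)/(1+\delta s)$. For $s\geq 1$, (\ref{eq: one variable}) follows from
$\log t\leq t-1$ and
$$
(2-\delta)(s+1)(1+\delta s)-2b\,(s+1-\delta)=\delta\,(s-1)\bigl((2-\delta)s+1-2\delta\bigr)\geq 0 .
$$
For $s<1$ we have $t<1$, hence $\log t\leq 2(t-1)/(t+1)$. So it suffices that
$$
4b\,(s+1-\delta)-(2-\delta)(s+1)(s^2+\delta s+b)\geq 0 .
$$
The left-hand side is concave on $[0,1]$, vanishes at $s=1$, and equals $b\,(2-3\delta)>0$ at $s=0$.
This proves (\ref{eq: one variable}).
\end{proof}

\end{document}
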